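# Valid hook configurations avoiding 312 or 321: closed forms, sharp asymptotics and differential transcendence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankar expressed the number of 312-avoiding valid hook configurations through quadrant walks, found its order of growth, and showed that its generating function is not D-finite. We give that generating function in closed form, refined by the number of hooks, and determine the constant in the asymptotics. We then solve the case of 321, the last open pattern of length three. We obtain a walk formula, a closed form and sharp asymptotics, and we prove that the generating function satisfies no algebraic differential equation. We also disprove Sankar's weak-order conjecture for every pattern length at least four.

## 1. Introduction

A *hook* of a permutation π runs vertically up from a point $(i,\pi_i)$ and then horizontally right to a point $(j,\pi_j)$. A *valid hook configuration* (VHC) consists of one hook starting at each descent top, such that no point lies above a hook and two hooks meet only where one ends and the other starts.

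Let $v_n(\tau;u)$ count the VHCs of τ-avoiding permutations of length $n$, with weight $u$ per hook. Put
$$G_\tau(t,u)=1+\sum_{n\ge1}v_n(\tau;u)t^n .$$
We omit $u$ when $u=1$. A series is *D-algebraic* if it satisfies a nontrivial polynomial differential equation over $\mathbb C(t)$. Every D-finite series is D-algebraic.

### Previous results

Defant [D] proved that $G_{132}=G_{231}$ is algebraic. Sankar [S] proved
$$v_n(312)=\sum_k\binom{n-1}{k}\mathfrak w(k),$$
where $\mathfrak w(k)$ counts quadrant excursions of length $k$ with steps W, NW, S, N, SE. Using [BRS], she deduced that $v_n(312)=\Theta(5.729\ldots^n\,n^{-4.514\ldots})$ and that $G_{312}$ is not D-finite. Axelrod-Freed [A] related the hook-refined numbers to three-dimensional Dyck words.

For 321, both [D] and [S] ask for any nontrivial result, and I know of none.

Two results on walks are also relevant. First, reversing Sankar's steps gives one of the nine D-algebraic infinite-group models of Bernardi, Bousquet-Mélou and Raschel [BBR]. So it already follows from [S] and [BBR] that $G_{312}(t)$ is D-algebraic and expressible through elliptic functions. Second, Elvey Price, Nessmann and Raschel [ENR] obtained asymptotics for another of these models by a modular transformation, an idea we use below.

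### New results

For $u>0$ set
$$(a,b,c)=\begin{cases}(u/t,\,-u,\,1/t-1)&\text{for }312,\\ (u,\,u,\,1/t-2)&\text{for }321,\end{cases}
\qquad f(X)=4X^3-4bX^2+(cX+a)^2 .$$
For small $t>0$, the roots of $f$ are real and satisfy $X_3<X_2<X_1<0$ (Lemma 6). Define
$$\Omega=2\int_{X_1}^\infty\frac{dX}{\sqrt f},\qquad 
\Omega'=2\int_{X_2}^{X_1}\frac{dX}{\sqrt{-f}},\qquad 
\gamma=\int_0^\infty\frac{dX}{\sqrt f},\qquad h=\frac{2\pi}{\Omega'}.$$
Let $E_4(q)=1+240\sum_{n\ge1}n^3q^n/(1-q^n)$.

**Theorem 1.** For $u>0$ and small $t>0$,
$$240\,u^2\,G_{312}(t,u)=h^4E_4(e^{-h\gamma})-(c^2+4u)^2-216\,ac .$$

**Theorem 2.**

(i) The number $v_n(321)$ counts quadrant excursions of length $n-1$ with steps $(0,0)$, $(1,0)$, $(0,-1)$, and $(-j,0)$, $(-j,1)$ for $j\ge1$. Moreover,
$$v_n(321)=\sum_k\binom{n-1}k2^{\,n-1-k}\,\mathfrak s(k).$$
Here $\mathfrak s(k)$ counts quadrant walks of length $k$ with steps E, W, S, NW from the origin to any point $(i,0)$, with sign $(-1)^i$.

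(ii) Let $u=1$, $y_*=(\sqrt{1+4t^2}-1)/(2t)$ and $\delta=\int_{-y_*}^\infty dX/\sqrt f$. For small $t>0$,
$$G_{321}(t)=1+h\sum_{n\ge1}\chi(nh),\qquad 
\chi(s)=s^2\,\frac{\sinh\frac{(\delta-\gamma)s}2\,\sinh\frac{(2\gamma+\delta-\Omega)s}2}{\sinh\frac{\Omega s}2\,\sinh\frac{\gamma s}2}.$$

The sequence $v_n(321)$, $n\ge1$, begins $1,1,2,6,19,65,240,932,3763$.

For the asymptotics, let $r,p>1$ satisfy $r^3=r+1$ and $p^4=p+1$. Define $\mu$, $\theta\in(0,\pi/2)$, $d$ and $\kappa$ by the following table.

| τ | $\mu$ | $\cos^2\theta$ | $d$ | $\kappa$ |
|---|---|---|---|---|
| 312 | $r^2+3r$ | $(1+r^{-2})/4$ | $(1+r^2)\sin^2\theta$ | $r^2/(64\sin^6\theta)$ |
| 321 | $2+2p^2+1/p$ | $1/(4p^3)$ | $p\sin^2\theta$ | $\mu p/(64\sin^6\theta)$ |

Put $t_c=1/\mu$ and $\rho_c=\pi/\theta$. For 321, also put $\nu_c=\theta^{-1}\arcsin\sqrt{d/(p-y_*(t_c))}$.

**Theorem 3.** For $\tau\in\{312,321\}$,
$$v_n(\tau)=C_\tau\,\mu^n\,n^{-1-\rho_c}\left(1+O\!\left(\tfrac{\log n}{n}\right)\right),$$
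with the positive constants
$$C_{312}=\frac{16\rho_c^4d^2\kappa^{\rho_c}}{\Gamma(-\rho_c)},\qquad 
C_{321}=\frac{16}{\pi}\rho_c^3d^{3/2}\kappa^{\rho_c}\,\Gamma(1+\rho_c)\sin(\pi\nu_c)\sin\bigl(\pi(\rho_c-\nu_c)\bigr).$$

Numerically, $(C_\tau,\mu,1+\rho_c)$ is about $(16.00,\ 5.72903,\ 4.51493)$ for 312 and $(2.688,\ 5.79960,\ 3.63772)$ for 321.

**Theorem 4.** The series $G_{321}(t)$ is not D-algebraic.

A permutation that has a VHC ends in its maximum. Hence $v_n(213)=1$ for all $n$, and $v_n(123)=0$ for $n\ge4$. Theorem 4 therefore completes the classification for patterns of length three:

| 123, 213 | 132, 231 | 312 | 321 |
|---|---|---|---|
| rational | algebraic | D-algebraic, not D-finite | not D-algebraic |

Theorem 4 does not follow from the differential transcendence theorems of [DHRS, DH]. Those concern three-variable walk series and do not pass to specializations. For example, the three-variable series of Sankar's model is not D-algebraic, although its excursion series is.

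## 2. Reduction to quadrant walks

Let $Q(x,y)=Q(x,y;t)$ count weighted walks in $\mathbb N^2$ starting at the origin, by endpoint and length, with step polynomial
$$S=\begin{cases}(1+x)(1+1/y)+u(1+y)/x&\text{for }312,\\ 2+x+1/y+u(1+y)/x&\text{for }321.\end{cases}$$

**Proposition 5.** We have $G_{312}(t,u)=1+tQ(0,0)$ and $G_{321}(t,u)=1+tQ(-1,0)$.

*Proof for 312.* The bijection of Defant and Sankar [S, §§4, 7] sends VHCs of length $n$ to pairs of Motzkin paths of length $n-1$ whose simultaneous steps are never $(D,D)$, $(U,U)$ or $(U,E)$. The second path has one up step, and hence one down step, for each hook. Take the height of the second path as abscissa and that of the first as ordinate. This gives an excursion with step polynomial $S$.

*Proof for 321.* Let π avoid 321, with left-to-right maxima $m_1<\dots<m_\ell$. Put $m_0=0$ and $k_i=m_i-m_{i-1}-1$. Let $j_i$ be the length of the run of non-maxima immediately following $m_i$.

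The non-maxima increase, so the pairs $(k_i,j_i)$ determine π. The sequences that occur are exactly those for which the partial sums of $k_i-j_i$ are nonnegative and end at 0. This is the usual Dyck path encoding, and $n=\ell+\sum k_i$.

The descent tops are the $m_i$ with $j_i>0$. A hook from $m_i$ has no point above it exactly when it ends at a later maximum. Hooks $m_i\to m_{i'}$ and $m_s\to m_{s'}$ with $i<s$ are compatible exactly when $i'\le s$ or $s'<i'$. So a VHC is a choice of maxima, the hook ends, for which the following word is balanced: at each maximum, write ")" if it is chosen, and then "(" if it is a descent top.

Encode the $i$-th maximum by $k_i$ steps $(1,0)$ followed by one composite step. The composite step first moves by $(0,-1)$ if $m_i$ is chosen, and then by $(-j_i,1)$ if $j_i>0$. This is a bijection onto the $n$-step excursions of this kind that stay in $\mathbb N^2$, including in the middle of composite steps.

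Represent the position $(i,j)$ by $\xi^iy^j$, and define
$$Bg=g+\frac{g-g|_{y=0}}y,\qquad Dg=\frac{g-g|_{\xi=1}}{\xi-1},\qquad T_0=\xi+(1+uyD)B .$$
The encoding says that $v_n(321;u)=(T_0^n1)(0,0)$.

The operator $B$ commutes with $\xi$ and $D$, and $B(yg)=(1+y)g$. Therefore
$$BT_0=TB,\qquad\text{where }T=\xi+B+u(1+y)D .$$
Since $(T_0g)(0,0)=(Bg)(0,0)$ and $B1=1$, we get
$$v_n(321;u)=(T^{n-1}1)\big|_{\xi=y=0}.\tag{1}$$
Now put $x=\xi-1$. Then
$$Tg=(2+x)g+\frac{g-g|_{y=0}}y+u(1+y)\frac{g-g|_{x=0}}x .$$
This is the transfer operator of quadrant walks with step polynomial $S$, and $\xi=0$ means $x=-1$. ∎

*Proof of Theorem 2(i).* The first statement is (1), read in the basis $\xi^iy^j$. The second follows from Proposition 5 by deleting the steps $(0,0)$, which have weight 2. ∎

## 3. The closed forms

We solve both models at once by uniformizing the kernel curve, following the approach of [FIM, KR].

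Let $m(x)=1+x$ for 312 and $m(x)=1$ for 321. Removing the last step of a walk gives
$$xy(1-tS)Q(x,y)=xy-tx\,m(x)Q(x,0)-tuy(1+y)Q(0,y).\tag2$$
Put $X=-u(1+y)$ for 312 and $X=-uy$ for 321. In both cases put $Y=-xX$. Direct expansion gives
$$Y^2+cXY+aY-X^3+bX^2=uxyX(1/t-S).$$
So the kernel curve becomes
$$\mathcal E:\quad Y^2+cXY+aY=X^3-bX^2,$$
or equivalently $(2Y+cX+a)^2=f(X)$. At points of $\mathcal E$ where $X\neq0$ and the series converge, (2) reads
$$Y=A(x)+tu^2y(1+y)Q(0,y),\tag3$$
where
$$A(x)=\begin{cases}ux+utx(1+x)Q(x,0)&\text{for }312,\\ utxQ(x,0)&\text{for }321.\end{cases}$$

For $y>0$ define
$$S_\pm(y)=\begin{cases}(1+1/y)(1\pm2\sqrt{uy})&\text{for }312,\\ 2+1/y\pm2\sqrt{u(1+y)}&\text{for }321.\end{cases}$$
Then $S_+(y)=\min_{x>0}S(x,y)$, and
$$f(X)=u^2y^2\,\bigl(1/t-S_+(y)\bigr)\bigl(1/t-S_-(y)\bigr).\tag4$$
Let $\mu=S(x_c,y_c)$ be the minimum of $S$ on the positive quadrant, and let $t_c=1/\mu$. For $u=1$, differentiation gives $(x_c,y_c)=(r,r^2)$ for 312 and $(p^2,p)$ for 321. This agrees with the table.

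**Lemma 6.** For $0<t<t_c$, the cubic $f$ has roots $X_3<X_2<X_1<0$, corresponding to values $0<y_1<y_2<y_c<y_3$. At $t=t_c$ we have $y_1<y_2=y_3=y_c$.

*Proof.* The function $S_+$ tends to $+\infty$ at both $0$ and $\infty$. So $S_+=1/t$ has solutions $y_2<y_c<y_3$ when $t<t_c$, and a double solution $y_c$ when $t=t_c$. Since $S_-<S_+$ and $S_-(0+)=+\infty$, the equation $S_-=1/t$ has a solution $y_1<y_2$. By (4), these account for all three roots. ∎

Let $\wp$ be the Weierstrass function of the lattice $\mathbb Z\Omega+i\mathbb Z\Omega'$. The curve $\mathcal E$ is parametrized by
$$X=\wp(\omega)-\frac{c^2-4b}{12},\qquad 2Y+cX+a=\wp'(\omega).$$
The point $(0,0)$ has parameter $-\gamma$. Its tangent $Y=0$ meets $\mathcal E$ again at $(b,0)$, which therefore has parameter $2\gamma$. The function $x=-Y/X$ has simple zeros at $-\gamma,2\gamma$ and simple poles at $0,\gamma$. Hence $x(\gamma-\omega)=x(\omega)$.

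Clearly $0<\gamma<\Omega/2$. Also $\wp'(2\gamma)=cb+a>0$ in both cases, so $2\gamma>\Omega/2$. Thus $\Omega-\gamma$ lies inside the strip
$$\Sigma=\{\Omega/2\le\operatorname{Re}\omega\le\Omega/2+\gamma\}.$$
For $0<\operatorname{Re}\omega<\Omega+\gamma$ define
$$\Phi(\omega)=h^3\sum_{n\ge1}n^2\,\frac{e^{-nh\omega}+e^{-nh(\Omega+\gamma-\omega)}}{(1-e^{-nh\Omega})(1-e^{-nh\gamma})}.$$

**Proposition 7.** For small $t>0$ and $\omega\in\Sigma$,
$$A(x(\omega))=\Phi(\Omega-\gamma)-\Phi(\omega).$$

*Proof.* Let $\operatorname{Re}\omega=\Omega/2$, so that $y\in[y_1,y_2]$. The two roots in $x$ of the kernel are $x(\omega)$ and $x(-\omega)=x(\omega+\gamma)$. They are complex conjugates, with product $uy$ for 312 and $u(1+y)$ for 321. So $|x|^2\le u(1+y_c)$ on both edges of Σ.

The function $x$ is $i\Omega'$-periodic and has no pole in Σ. By the maximum principle, the same bound holds throughout Σ. This bound and the bound $y\le y_c$ on the left edge do not depend on $t$. So for small $t$, the function $A(x(\omega))$ is holomorphic near Σ, and (3) holds at $\pm\omega$ whenever $\operatorname{Re}\omega=\Omega/2$. Subtracting these two instances of (3) gives
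$$A(x(\omega))-A(x(\omega+\gamma))=Y(\omega)-Y(-\omega)=\wp'(\omega).$$

For $0<\operatorname{Re}\omega<\Omega$, the classical Fourier expansion of $\wp'$ is
$$\wp'(\omega)=-h^3\sum_{n\ge1}n^2\,\frac{e^{-nh\omega}-e^{-nh(\Omega-\omega)}}{1-e^{-nh\Omega}}=\Phi(\omega+\gamma)-\Phi(\omega).\tag5$$
Therefore $A(x(\omega))+\Phi(\omega)$ extends to an entire function with periods $\gamma$ and $i\Omega'$, and so is constant. Evaluate it at $\Omega-\gamma$, where $x=0$ and $A(0)=0$. ∎

*Proof of Theorem 1.* On $\mathcal E$ we have $x=X(b-X)/(Y+cX+a)$. Since $X'(-\gamma)=a$, this gives $x'(-\gamma)=b$. By Proposition 7, $bA'(0)=-\Phi'(\Omega-\gamma)$.

With $q_1=e^{-nh\Omega}$ and $q_2=e^{-nh\gamma}$, the $n$-th term of $-\Phi'(\Omega-\gamma)$ is $h^4n^3$ times
$$\frac{q_1/q_2-q_2^2}{(1-q_1)(1-q_2)}=\frac{q_2+q_1/q_2}{1-q_1}+\frac{q_1}{1-q_1}-\frac{q_2}{1-q_2}.$$
Summing over $n$ and using the derivative of (5), we obtain
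$$bA'(0)=\wp''(\gamma)+\frac{h^4}{240}\left(E_4(e^{-h\Omega})-E_4(e^{-h\gamma})\right).$$
Here $\wp''(\gamma)=f'(0)/2=ac$, and
$$h^4E_4(e^{-h\Omega})=12g_2=(c^2-4b)^2-24ac,$$
where $g_2$ is the usual invariant of $\wp$. Finally, $b=-u$ and $A'(0)=uG_{312}(t,u)$. ∎

From now on $u=1$.

*Proof of Theorem 2(ii).* We have $1/y_*-y_*=1/t$. So $(x,y)=(-1,y_*)$ lies on the kernel curve, and at this point
$$2Y+cX+a=1-y_*/t=y_*^2>0.$$
In particular $f(-y_*)>0$, so $y_*<y_1$ or $y_2<y_*<y_3$. The second case is impossible because $S_+(y_*)>1/y_*>1/t$. Hence $0<y_*<y_1$, and this holds for all $0<t\le t_c$.

It follows that $\gamma<\delta<\Omega/2$, and that the point has parameter $\Omega-\delta\in\Sigma$. By Propositions 5 and 7,
$$G_{321}=1-A(-1)=1+\Phi(\Omega-\delta)-\Phi(\Omega-\gamma).$$
With $s=nh$, the $n$-th term of $\Phi(\omega)$ equals
$$\frac{h\,s^2\cosh\left(s\left(\omega-\frac{\Omega+\gamma}2\right)\right)}{2\sinh\frac{\Omega s}2\,\sinh\frac{\gamma s}2}.$$
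The product formula for a difference of two hyperbolic cosines now gives $h\chi(nh)$. ∎

## 4. The dominant singularity

Write $G$ for $G_{312}$ or $G_{321}$, and let $k\in\{1,2\}$ be the constant term of $S$. Let $Q^\circ$ be the walk series with step polynomial $S-k$. Then
$$Q(x,0;t)=\frac1{1-kt}\,Q^\circ\!\left(x,0;\frac t{1-kt}\right).$$
For $|x|\le1<x_c$ we have $|[t^n]Q^\circ(x,0)|\le(S(x_c,y_c)-k)^n=(\mu-k)^n$. Therefore
$$G\text{ is analytic on the open disc }\{t:\ (\mu-k)|t|<|1-kt|\}.\tag6$$
This disc contains every point of $|t|\le t_c$ except $t_c$. By analytic continuation, both closed forms hold for all $0<t<t_c$.

Put
$$w=1-\mu t,\qquad \rho=\Omega/\gamma,\qquad \nu=\delta/\gamma,\qquad \varepsilon=e^{-2\pi\Omega'/\Omega},\qquad z=e^{-2\pi\Omega'/\gamma}=\varepsilon^\rho .$$
Statements about δ and ν refer to the 321 case.

**Lemma 8.** The functions $\Omega,\gamma,\delta,\varepsilon$ extend analytically to a neighbourhood of $t_c$. At $t_c$ we have $\rho=\rho_c$, $\nu=\nu_c\in(1,\rho_c/2)$ and $2\pi/\gamma=2\rho_c\sqrt d$. Moreover, $\varepsilon=\kappa w+O(w^2)$.

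*Proof.* The root $X_1$ is simple at $t_c$, so it is analytic there. The quadratic $f/(X-X_1)$ does not vanish on $[X_1,\infty)$, and $X_1<-y_*<0$. Hence $\Omega,\gamma,\delta$ are analytic at $t_c$.

At $t_c$ write $f=4(X-X_1)(X-X_0)^2$, where $X_0=-(1+r^2)$ for 312 and $X_0=-p$ for 321. From $f(0)=a^2$ we get
$$X_1/X_0=a^2/(4|X_0|^3)=\cos^2\theta.$$
For 312 this uses $a=\mu=(1+r^2)^2/r$. Thus $X_1-X_0=d$. The substitution $X=X_0+d/\sin^2\phi$ turns $dX/\sqrt f$ into $-d\phi/\sqrt d$. So at $t_c$,
$$\Omega=\pi/\sqrt d,\qquad \gamma=\theta/\sqrt d,\qquad \delta=\nu_c\theta/\sqrt d .$$
The bounds on $\nu_c$ follow from $\gamma<\delta<\Omega/2$.

As $t\uparrow t_c$ we have $\Omega'\to\infty$, so $\varepsilon\to0$. Hence ε is given by the standard convergent series $J^{-1}+744J^{-2}+\cdots$ in the modular invariant $J$. Here
$$J^{-1}=16\prod_{i<j}(X_i-X_j)^2\big/(12g_2)^3$$
is rational in $t$ and vanishes at $t_c$. So ε is analytic at $t_c$. Since $12g_2=16d^2$ at $t_c$,
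$$\varepsilon\sim (X_2-X_3)^2/(256d^2).$$

Now evaluate $f$ at the fixed point $X_0$ as $t\uparrow t_c$. By (4),
$$f(X_0)\sim\mu w\,y_c^2\,(S_+-S_-)(y_c).$$
Since $X_2+X_3=2X_0+O(w)$, the factorization of $f$ also gives $f(X_0)\sim d(X_2-X_3)^2$. Therefore
$$\varepsilon\sim \frac{\mu\,y_c^2\,(S_+-S_-)(y_c)}{256d^3}\,w .$$
The quantity $y_c^2(S_+-S_-)(y_c)$ equals $4r^3(1+r^2)$ for 312 and $4p^4$ for 321. This gives the tabulated κ. ∎

**Lemma 9.** In the 321 case:

(a) $\rho_c$ is irrational;

(b) ρ is not constant near $t_c$;

(c) there are no integers $k,l$ with $\nu=k\rho+l$ identically near $t_c$.

*Proof.* (a) We argue in the spirit of [BRS]. If $\theta/\pi$ were rational, all algebraic conjugates of $4\cos^2\theta=p^{-3}$ would lie in $[0,4]$. But $y^4-y-1$ is irreducible, since it is irreducible modulo 2, and it has a negative root.

(b) Let $t\to0$. The numbers $y_1,y_2$ solve $1/y=1/t-2\pm2\sqrt{1+y}$, and $y_1y_2y_3=1/4$. So
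$$y_1\sim y_2\sim t,\qquad y_2-y_1\sim4t^2,\qquad y_3\sim1/(4t^2).$$
For $0\le e_1\le e_2\le e_3$ with $e_2>0$, splitting the integral at $e_2$ and $e_3$ shows that
$$I(e_1,e_2,e_3):=\int_0^\infty\frac{dv}{\sqrt{(v+e_1)(v+e_2)(v+e_3)}}=\frac{\log(e_3/e_2)+O(1)}{\sqrt{e_3}} .$$
Hence
$$\gamma=\tfrac12I(y_1,y_2,y_3)\sim3t\log(1/t),\qquad \Omega=I(0,y_2-y_1,y_3-y_1)\sim8t\log(1/t).$$
Thus $\rho\to8/3$, which differs from $\rho_c$ by (a). Since ρ is real-analytic on $(0,t_c]$, the claim follows.

(c) Such a relation would give $\delta=k\Omega+l\gamma$, and so $-y_*=X(l\gamma)$. The right side is the abscissa of a multiple of the point $(0,0)\in\mathcal E(\mathbb Q(t))$, so it is a rational function of $t$. But $y_*$ is not rational. ∎

We now work in a small sector $W=\{0<|w|<\eta,\ |\arg w|<3\pi/4\}$. There we set $L=\log\varepsilon$, $z=e^{\rho L}$ and $\Omega'=-\Omega L/(2\pi)$. By Lemma 8,
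$$z=(\kappa w)^{\rho_c}\bigl(1+O(|w\log w|)\bigr).\tag7$$

For 312, modularity gives $h^4E_4(e^{-h\gamma})=(2\pi/\gamma)^4E_4(z)$. So Theorem 1 continues $G_{312}$ to $W$ as
$$G_{312}=(\text{a function analytic at }t_c)+\Bigl(\frac{2\pi}\gamma\Bigr)^4\sum_{n\ge1}\frac{n^3z^n}{1-z^n}.\tag8$$

For 321, define
$$\beta_n=\frac{\sin(\pi n\nu)\,\sin(\pi n(\rho-\nu))}{\sin(\pi n\rho)} .$$
Each $\beta_n$ is analytic at $t_c$, by Lemma 9(a).

**Proposition 10.** There are functions $\varphi_0,\varphi_1,\dots$, analytic at $t_c$, with the following property. For every $M>0$ outside $\mathbb Z\cup\rho_c\mathbb Z$, the series $G_{321}$ continues analytically to a sector $W$, in which
$$G_{321}=\varphi_0+\sum_{1\le n<M}\frac{\varphi_n\,\varepsilon^n}{1-\varepsilon^n}-2\Bigl(\frac{2\pi}\gamma\Bigr)^3\sum_{1\le n<M/\rho_c}\frac{n^2\beta_n\,z^n}{1-z^n}+O(|\varepsilon|^M).\tag9$$

*Proof.* First let $t<t_c$ be real and close to $t_c$. The function χ is even, vanishes at 0, and decays exponentially in $|\operatorname{Re}s|$. Poisson summation gives
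$$G_{321}=1+\int_0^\infty\chi(s)\,ds+\sum_{m\ge1}\int_{\mathbb R}\chi(s)e^{im\Omega's}\,ds .$$
Let $\varphi_0$ be the sum of the first two terms.

Put $R=2\pi M/\Omega(t_c)$, and move the remaining integrals to the contour
$$\mathcal C=\{s:\ \operatorname{Im}s=R+|\operatorname{Re}s|\}.$$
The poles crossed are $2\pi in/\Omega$ for $1\le n<M$ and $2\pi in/\gamma$ for $1\le n<M/\rho_c$. For $t$ near $t_c$ they are distinct, by Lemma 9(a), and hence at most simple. At these poles $e^{i\Omega's}$ equals $\varepsilon^n$ and $z^n$, respectively.

Define $\varphi_n=2\pi i\operatorname{Res}_{2\pi in/\Omega}\chi$. It is analytic at $t_c$ because $\sin(\pi n/\rho_c)\ne0$. Direct computation gives
$$2\pi i\operatorname{Res}_{2\pi in/\gamma}\chi=-2(2\pi/\gamma)^3n^2\beta_n .$$
Summing over $m$, we obtain (9) with the exact remainder
$$\int_{\mathcal C}\chi(s)\,\frac{e^{i\Omega's}}{1-e^{i\Omega's}}\,ds .$$

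Now let $t$ be complex and close to $t_c$. Then χ has no poles on $\mathbb R\cup\mathcal C$ and decays exponentially along both contours, uniformly in $t$. In particular, $\varphi_0$ is analytic at $t_c$.

In a small sector $W$ we have $|\arg\Omega'|<\pi/4$ and
$$\operatorname{Re}\Omega'=\frac{\Omega(t_c)}{2\pi}\log\frac1{|\varepsilon|}+O(1).$$
So $|e^{i\Omega's}|\le e^{-R\operatorname{Re}\Omega'}=O(|\varepsilon|^M)$ on $\mathcal C$. The remainder is therefore analytic in $W$ and has the stated size. ∎

*Proof of Theorem 3.* By (6), (8) and (9), $G$ is analytic in a Δ-domain at $t_c$, that is, in a disc of radius greater than $t_c$ with an acute wedge at $t_c$ removed. By (7)–(9),
$$G=(\text{a polynomial in }w)+C'w^{\rho_c}+O\bigl(|w^{\rho_c+1}\log w|\bigr),$$
where
$$C'=\begin{cases}(2\rho_c\sqrt d)^4\kappa^{\rho_c}&\text{for }312,\\ -2(2\rho_c\sqrt d)^3\beta_1(t_c)\,\kappa^{\rho_c}&\text{for }321.\end{cases}$$
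The transfer theorem of Flajolet and Odlyzko [FO] gives the stated asymptotics with $C_\tau=C'/\Gamma(-\rho_c)$. For 321, simplify using $1/\Gamma(-\rho_c)=-\Gamma(1+\rho_c)\sin(\pi\rho_c)/\pi$.

It remains to check positivity. For 312 we have $3<\rho_c<4$, so $\Gamma(-\rho_c)>0$. For 321 we have $2<\rho_c<3$ and $1<\nu_c<\rho_c/2$. So both $\nu_c$ and $\rho_c-\nu_c$ lie in $(1,2)$, and the product of the two sines is positive. ∎

## 5. Proof of Theorem 4

Suppose that $G=G_{321}$ is D-algebraic. We will show that the denominators $\sin(\pi n\rho)$ in (9) create more poles than a differential equation allows.

**Step 1: pass to the formal expansion.** By Lemma 8, ε is a local coordinate at $t_c$. Put $\partial=\varepsilon\,d/d\varepsilon$ and $\dot\rho=\partial\rho$. By Lemma 9(b), $\dot\rho\neq0$. The function $G$ satisfies a nontrivial polynomial equation in $G,\partial G,\partial^2G,\dots$ whose coefficients are convergent power series in ε.

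Regard $\varepsilon,z,L$ as independent variables. Give the ring $\mathbb C[[\varepsilon,z]][L]$ the derivation
$$\partial\varepsilon=\varepsilon,\qquad\partial L=1,\qquad\partial z=(\rho+L\dot\rho)z .$$
Let $g$ be holomorphic in a sector around the positive ε-axis. Say that $g$ has *expansion* $\hat g$ in this ring if the following holds for every $M$: the difference between $g$ and the sum of the terms $\varepsilon^jz^kL^l$ of $\hat g$ with $j+k\rho_c\le M$ is $O(|\varepsilon|^M)$.

Expansions respect sums and products. By Cauchy's estimate in a smaller sector, they also respect ∂. By (7) and the irrationality of $\rho_c$, distinct monomials $\varepsilon^jz^kL^l$ have distinct orders of magnitude. So the zero function has only the zero expansion.

By Proposition 10, $G$ has the expansion $\varphi-2(2\pi/\gamma)^3F$, where $\varphi\in\mathbb C[[\varepsilon]]$ and
$$F=\sum_{N\ge1}F_Nz^N,\qquad F_N=\sum_{n\mid N}n^2\beta_n .$$
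Hence $P(F,\partial F,\dots,\partial^mF)=0$ for some nonzero polynomial $P(Z_0,\dots,Z_m)$ over the field $\mathbb C((\varepsilon))$.

**Step 2: obtain an equation in $z$ alone.** Let $\vartheta=z\,\partial/\partial z$. By induction, $\partial^jF$ is a polynomial in $L$ of degree at most $j$, and its coefficient of $L^j$ is $\dot\rho^{\,j}\vartheta^jF$.

Give $Z_j$ weight $j$. Let $P^*$ be the part of $P$ of highest weight, and call that weight $e$. The coefficient of $L^e$ in our equation is
$$\dot\rho^{\,e}\,P^*(F,\vartheta F,\dots,\vartheta^mF).$$
Since $\dot\rho\ne0$, we get $P^*(F,\vartheta F,\dots,\vartheta^mF)=0$.

Put $\lambda=e^{2\pi i\rho}$, $\sigma=e^{2\pi i\nu}$ and $K=\mathbb C(\lambda,\sigma)\subset\mathbb C((\varepsilon))$. Then
$$\beta_n=\frac{(\sigma^n-1)(\lambda^n\sigma^{-n}-1)}{2i\,(\lambda^n-1)},\tag{10}$$
so $F\in K[[z]]$. Expand the coefficients of $P^*$ in a $K$-basis of their span. This yields a nonzero polynomial over $K$ that vanishes at $(F,\vartheta F,\dots,\vartheta^mF)$. From now on, let $P$ denote such a polynomial of least total degree.

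**Step 3: a recurrence for the coefficients.** This argument is due to Hurwitz [H]. Let $P_j\in K[[z]]$ be $\partial P/\partial Z_j$ evaluated at $(F,\dots,\vartheta^mF)$. By minimality, the $P_j$ are not all zero. Let $k$ be the least of their orders in $z$, and put
$$U(N)=\sum_jN^j\,[z^k]P_j .$$
This is a nonzero polynomial in $N$ over $K$.

Write $F=F_{<N}+F_{\ge N}$, split according to the degree in $z$. Taylor's formula gives
$$P(F_{<N},\dots,\vartheta^mF_{<N})=-\sum_jP_j\,\vartheta^jF_{\ge N}+O(z^{2N}).$$
For $N>k$, comparing coefficients of $z^{N+k}$ shows that
$$U(N)F_N\in\mathbb Z[\text{coefficients of }P,\ F_1,\dots,F_{N-1}].\tag{11}$$

**Step 4: count poles.** By Lemma 9(b), λ is not constant. If λ and σ are algebraically independent, let $V=\mathbb P^2$ with affine coordinates $\lambda,\sigma$. Otherwise let $V$ be the smooth projective curve with function field $K$.

Call a prime divisor of $V$ a *new pole* of $F_N$ if it is a pole of $F_N$ but of none of $F_1,\dots,F_{N-1}$. For large $N$ we have $U(N)\neq0$. By (11), each new pole is then a zero of $U(N)$ or a pole of a coefficient of $P$. The polar divisor of $U(N)$ is bounded independently of $N$, and hence so is the degree of its zero divisor. Therefore
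$$\text{the number of new poles of }F_N\text{ is bounded.}\tag{12}$$

Now let $N$ be prime, so that $F_N=\beta_1+N^2\beta_N$. Consider a prime divisor on which λ equals a primitive $N$-th root of unity, and along which σ has neither a zero nor a pole. By (10), the functions $\beta_1,\dots,\beta_{N-1}$ are regular along it. Again by (10), it is a new pole of $F_N$ unless $\sigma^N=1$ on it.

If $V=\mathbb P^2$, this gives $N-1$ new poles, contradicting (12).

So $V$ is a curve. The function σ has finitely many zeros and poles. By (12), for every large prime $N$ there is therefore a primitive $N$-th root of unity $\zeta_N$ such that
$$\sigma^N=1\text{ at every point of }V\text{ where }\lambda=\zeta_N.\tag{13}$$
In particular, the irreducible curve in $(\mathbb C^*)^2$ traced by $(\lambda,\sigma)$ contains infinitely many torsion points.

By the theorem of Ihara, Serre and Tate [L], such a curve is a torsion translate of a subtorus. So it has an equation $\lambda^j\sigma^l=\zeta$, with $j,l$ coprime and ζ a root of unity. Since λ is not constant, we may take $l\ge1$.

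This curve has $l$ points with $\lambda=\zeta_N$, and the ratios of their σ-coordinates run through all $l$-th roots of unity. By (13), $l$ divides every large prime $N$, so $l=1$. Then (13) gives $\zeta^N=1$ for every large prime $N$, so $\zeta=1$.

Hence $\lambda^j\sigma=1$, which means that $\nu+j\rho$ is a constant integer. This contradicts Lemma 9(c). ∎

## 6. The weak-order conjecture

Sankar [S, §8] conjectured that $v_n(\tau)\le v_n(\tau')$ for all $n$ whenever $\tau\le\tau'$ in the weak order on $S_m$. In this order, one moves up by swapping two adjacent entries that form an ascent.

**Corollary 11.** For $m=3$, the conjectured inequalities hold for all sufficiently large $n$.

*Proof.* The inequalities all follow from the chain
$$v_n(123)\le v_n(213)=1\le v_n(231)=v_n(132)\le v_n(312)<v_n(321).$$
The equality $v_n(231)=v_n(132)$ is from [D], and the inequality after it is from [S]. The last inequality holds for large $n$ by Theorem 3. ∎

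I have not proved $v_n(312)\le v_n(321)$ for every $n$.

**Proposition 12.** The conjecture is false for every $m\ge4$.

*Proof.* For $m\ge5$, let $\tau=12\cdots(m-2)\,m\,(m-1)$, and let $\tau'>\tau$ be obtained by swapping the first two entries. Among permutations of length $m+1$ that end in their maximum, only $\tau\,(m+1)$ contains τ, and only $\tau'\,(m+1)$ contains $\tau'$. The first has one VHC. The second has $m-3\ge2$, because the hook from 2 may end at any of $3,\dots,m-2,m$. So $v_{m+1}(\tau)>v_{m+1}(\tau')$.

For $m=4$, take $1423<4123$ and $n=6$. Each pattern is contained in 17 permutations $\pi\in S_5$, and four permutations contain both: 15234, 25134, 41523 and 51423. The table sorts the others by the number of VHCs of $\pi6$.

| VHCs of $\pi6$ | π contains only 1423 | π contains only 4123 |
|---|---|---|
| 0 | 15243, 15342, 15423, 25341 | 51243, 51342, 52341, 54123 |
| 1 | 12534, 13524, 14253, 14523, 15324, 21534, 25314, 31524 | 35124, 41253, 45123, 51234, 51324, 52314, 53124 |
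| 2 | 14235 | 41235, 52134 |

The columns account for 10 and 11 VHCs, respectively. Hence $v_6(1423)=v_6(4123)+1$. ∎
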